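# Mirror odds for ranking binary neutron star waveform models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hypermodel analyses rank gravitational-wave approximants by multiplying Bayesian odds over many mergers. Each factor contains a ratio of prior volumes, so the product can select a wrong approximant with probability one. We construct a replacement, the mirror odds, from a reflection symmetry of stationary noise. The chance that these odds ever reach $1/\alpha$ against a correct phase model is at most $\alpha$. This holds at every signal-to-noise ratio and catalogue size, without knowledge of the source population, the signal amplitude, the noise spectrum or the tails of the noise distribution. For loud signals and nearby smooth approximants, the mirror odds gather evidence as fast as an analysis that knows all of these. When both approximants are wrong, they favour the more faithful one. We determine the smallest model difference that they resolve at this rate and show that it is optimal, up to logarithms, for the assumed smoothness.

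## 1. Challenges in comparing waveform models

Measurements of neutron star matter depend on approximate waveforms, and numerical relativity can check only their last few orbits. Ashton and Dietrich [1] proposed letting the observations rank the approximants. Their hypermodel samples a model label together with the source parameters and reads off the odds from the label counts. For GW170817, GW190425 and one sub-threshold candidate, they found joint odds of 1.7–2.3 in favour of `TEOBResumS`. Sampling over models has since been applied to black hole binaries [2,3] and extended to models of different dimension [4].

All of these methods estimate a Bayes factor, which depends on the prior. Products of Bayes factors are known to mislead when the prior differs from the population [5]. In simulations of GW231123, Bini et al. [6] found that another approximant was preferred to the injected one in 16 of 20 noise realisations. Fractional Bayes factors reduce the prior dependence, from a factor of about 100 to about 2 in the examples of Ref. [7], but they do not bound the error of a catalogue.

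The underlying difficulty is that each event brings new unknown parameters, so a small bias per event accumulates [8]. Such biases can be removed to any fixed order by jackknifing [9] or, given the likelihood, by orthogonalisation [10]. The resulting error guarantees are asymptotic.

In this work we obtain a guarantee that is exact at finite signal-to-noise ratio (SNR) and needs neither a population model nor a noise likelihood. To our knowledge, this is the first waveform comparison that combines such a guarantee with the optimal rate of evidence.

Several ingredients are known:

- Waveform phases are well represented in a low-dimensional linear space [11].
- Królak, Kokkotas and Schäfer [12] noted that, in Gaussian noise, estimates of linear phase parameters are symmetric about their true values.
- Dividing a statistic by its average over a symmetry group gives an *e-value*, a non-negative statistic whose mean is at most one under the null hypothesis [13,14].
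- Enlarging a finite window to recover a symmetry has a precedent in time-shift tests [15].

These ideas do not apply directly, because the centre of symmetry is unknown, differs between events and lies on a curved surface. Our construction handles these three features together. Proofs are given in Sections 5 and 6.

## 2. Inferring model preference from gravitational-wave data

### The standard odds

Write $\Lambda=(\Lambda_1,\Lambda_2)$ for the tidal deformabilities and $\theta$ for the other parameters. Give approximants $A$ and $B$ the usual Gaussian likelihood and the same prior, with $\Lambda$ uniform on $[0,\Lambda_{\max}]^2$ and independent of $\theta$. Let $\mathcal O_{A/B}$ be their Bayes factor and $\|\cdot\|$ the noise-weighted norm.

**Proposition 1.** *Suppose that $\|h_B\|\le H$ and $\|h_A(\theta,\Lambda)-h_B(\theta,\Lambda/\kappa)\|\le\eta$ throughout the prior, for some $\kappa>1$. Let $P(d)$ be the posterior probability under $B$ that both deformabilities are below $\Lambda_{\max}/\kappa$. Then*

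$$
\left|\ln\mathcal O_{A/B}-\ln[\kappa^2P(d)]\right|\le\eta\,(\|d\|+H+\eta/2). \tag{1}
$$

*If $B$ is correct and independent events come from a population with $\mathbb E\ln P>-2\ln\kappa$, then for all sufficiently small $\eta$ the joint odds diverge in favour of $A$, almost surely.*

A model with weaker tides can therefore gain a fixed factor from each informative event, even when its waveforms have the wrong shape. Better sampling cannot remove this factor.

### The mirror odds

Let $j$ label the frequency bins of $q$ detectors, and let $I(j)$ be the detector of bin $j$. We write the nominally whitened data as

$$
d_j=a_je^{i\psi_j}+n_j,\qquad \psi_j=\psi_j^*+x\cdot\phi_j+c_{I(j)},\qquad x\in\mathbb R^m. \tag{2}
$$

The real amplitudes $a_j$ and the constant phases $c_I$ are unknown. The reference phase $\psi^*$ and the real basis $\phi$ are chosen to represent the phases of all the approximants, including arrival times. Equation (2) is thus a continuous hypermodel, in which $A$ and $B$ are compact sets $\mathcal A,\mathcal B\subset\mathbb R^m$.

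Choose weights $p_j>0$ with $\sum_jp_j=1$, ideally proportional to $a_j^2$. Take the basis to be orthonormal in these weights and orthogonal to the constant phase of each detector. Then $|x-x'|$ is a root-mean-square phase difference. Let $\Theta=-\Theta$ be a compact convex set containing $\mathcal A\cup\mathcal B$. These choices, and those of $J$, $\Psi$ and $R$ below, must not depend on the event's noise.

**Step 1: fit.** Deal the bins into $J\ge2$ interleaved combs $H_1,\dots,H_J$. On each comb, maximise the matched filter

$$
M_k(x)=\sum_I\Big|\sum_{j\in H_k,\ I(j)=I}\sqrt{p_j}\,d_j\,e^{-i(\psi_j^*+x\cdot\phi_j)}\Big|
$$

over the enlarged window $3\Theta$. Call the maximiser $\hat x_k$ and the peak height $\mu_k$, and put $\hat\rho=\sum_k\mu_k$.

**Step 2: score.** Choose a measurable *witness* $\Psi:\mathbb R^m\to\mathbb R$. With $\Pi_A$ and $\Pi_B$ the nearest-point maps onto the two sets, the natural choice is

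$$
\Psi(x)=(\Pi_Ax-\Pi_Bx)\cdot(x-\Pi_Bx). \tag{3}
$$

For points $x_1,\dots,x_J$, let $\bar x_S$ be the mean over a non-empty subset $S$ of the indices. Define the jackknife

$$
\mathcal J\Psi(x_1,\dots,x_J)=\frac1{J!}\sum_{S\ne\emptyset}(-1)^{J-|S|}|S|^J\,\Psi(\bar x_S). \tag{4}
$$

For $J=2$ this is $2\Psi(\tfrac{x_1+x_2}2)-\tfrac12[\Psi(x_1)+\Psi(x_2)]$. For a tuning constant $R>0$, set

$$
F(x_1,\dots,x_J)=\big[1+\tanh(2\hat\rho^2\mathcal J\Psi)\big]\;\mathbf 1\Big\{\max_{k,l}|x_k-x_l|\le R/\hat\rho\Big\}.
$$

**Step 3: reflect.** For each $b\in\mathcal B$, average the score over all mirror images of the fits through $b$:

$$
\bar F(b)=2^{-J}\sum_{\sigma\in\{\pm1\}^J}F\big(b+\sigma_1(\hat x_1-b),\dots,b+\sigma_J(\hat x_J-b)\big).
$$

The *mirror odds* of $A$ against $B$ are

$$
\mathcal E=\frac{1+Q}2,\qquad Q=\frac{F(\hat x_1,\dots,\hat x_J)}{\max\{1,\ \sup_{b\in\mathcal B}\bar F(b)\}}. \tag{5}
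$$

We set $Q=0$ if $\hat\rho=0$, or if any maximiser is not unique or lies outside $\Theta$. In all cases $1/2\le\mathcal E\le3/2$.

### Error control

**Theorem 1.** *Assume that the $n_j$ are independent and that each has a distribution invariant under rotations of the complex plane. Keep an event according to any rule that is non-decreasing in the peak heights $\mu_k$. If the true phase lies in $\mathcal B$, then $\mathbb E[\mathcal E\mid\text{kept}]\le1$. Consequently, for any sequence of such sources with independent noise, the kept events satisfy*

$$
\mathbb P\Big(\prod_{t=1}^N\mathcal E_t\ge\frac1\alpha\ \text{ for some }N\Big)\le\alpha. \tag{6}
$$

No smoothness or minimum SNR is required, and the weights may be wrong. The noise may have a different distribution in every bin and need not have finite variance. The case $a_j=0$ is included, so the bound survives contamination by candidates that contain only such noise.

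### The rate of evidence

We measure efficiency in the standard setting. The real and imaginary parts of the noise are independent standard normals, $a_j=\rho\sqrt{p_j}$ with network SNR $\rho$, and the true phase is $x_0$.

Let $P_I=\sum_{I(j)=I}p_j$. Append the constant phases to the basis by setting $\Phi_j=(\phi_j,\,e_{I(j)}/\sqrt{P_{I(j)}})$, where the $e_I$ are the coordinate vectors of $\mathbb R^q$. Define

$$
G_k=\sum_{j\in H_k}p_j\Phi_j\Phi_j^{\mathsf T},\qquad \zeta=\max_k\|JG_k-\mathbb 1\|.
$$

Thus $\zeta$ measures how unevenly the combs share the information. We impose two conditions, with a constant $L\ge2$.

**(F) The phase is identifiable.** We have $|\Phi_j|\le L$ and $\zeta\le1/2$. The window $\Theta$ lies within distance $L$ of the origin and contains the ball $U$ of radius $1/L$ about $x_0$. For every comb and every $y=(x,(\sqrt{P_I}\,c_I)_I)$ with $x\in4\Theta$ and $|c_I|\le\pi$,

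$$
\sum_{j\in H_k}p_j[1-\cos(y\cdot\Phi_j)]\ge|y|^2/L.
$$

**(W) The witness is smooth, with size $\epsilon$.** On $U$, the function $\Psi$ is $C^{J+1}$ and vanishes on $\mathcal B$. Its derivatives of orders $1$ to $J+1$ have norm at most $L\epsilon$, and $|\Psi(x_0)|\le L\epsilon^2$.

Put

$$
\delta=\rho\epsilon,\qquad K=\epsilon^{-1}\sup_U\|\nabla^{J+1}\Psi\|,\qquad \Delta=\rho^2\big[\Psi(x_0)-\tfrac12|\nabla\Psi(x_0)|^2\big].
$$

**Theorem 2.** *Assume (F) and (W), with $\delta\le1$ and $1\le R\le\sqrt\rho$. Then*

$$
|\mathbb E\ln\mathcal E-\Delta|\le C\delta^2\Big(\delta+\zeta+\frac1\rho\Big)+CK\delta\,\frac{R^{J+1}}{\rho^J}+Ce^{-cR^2}. \tag{7}
$$

*The constants $c,C>0$ depend only on $L,J,m,q$, and not on the number of frequency bins.*

Suppose the approximants are smooth surfaces that agree to order $\epsilon$ and pass within $\epsilon$ of the signal. Section 6 makes this precise and shows that the witness (3) then satisfies (W), with

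$$
\Delta=\tfrac12(\delta_B^2-\delta_A^2)+O(\delta^3/\rho),\qquad \delta_\omega=\rho\,|x_0-\Pi_\omega x_0|\quad(\omega=A,B). \tag{8}
$$

To leading order, this is the log-likelihood ratio of the two best fits in the absence of noise. It contains no prior volume, and neither approximant has to be correct.

Now take $R=\ln\rho$. The right side of (7) is $o(\delta^2)$ when $\rho\to\infty$, $\zeta\to0$ and

$$
\rho^{-J}(\ln\rho)^{J+1}\ll\delta\ll1. \tag{9}
$$

Neither the leading constant nor the power of $\rho$ can be improved.

**Proposition 2.** *Consider the Gaussian setting above.*

*(i) Any non-negative statistic with mean at most one for all sources in $\mathcal B$ has expected logarithm at most $\delta_B^2/2$ at $x_0$. This holds even if the statistic is designed with knowledge of $x_0$, the amplitudes and the noise distribution.*

*(ii) Let $m\ge2$ and let $\rho$ be large. There are approximants with a witness satisfying (W), and $\delta\asymp\rho^{-J}(\ln\rho)^{-(J+1)}$, for which the following holds. Some population on $\mathcal A$ has $\Delta=\delta^2/2$ for every source. Yet distinguishing it from a certain population on $\mathcal B$, with error probabilities summing to at most $1/2$, takes at least $\frac12\rho^{\ln\rho}$ events.*

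## 3. Implications for waveform modelling

**The number of events needed.** Suppose that $A$ is correct and that all events lie in regime (9), with a common $\delta_B\asymp\delta$. Each adds $(1+o(1))\delta_B^2/2$ to the joint log-odds on average, and never more than $\ln(3/2)$. By optional stopping, the number of events needed to reach $1/\alpha$ satisfies

$$
\mathbb EN\le(2+o(1))\,\frac{\ln[3/(2\alpha)]}{\delta_B^2}.
$$

Wald's bound [16], with the divergence computed for Proposition 2(i), gives $\mathbb EN\ge2\ln(1/\alpha)/\delta_B^2$ for every test that obeys the guarantee (6). For small $\alpha$, ignorance of the population, amplitudes and noise therefore costs no events at leading order.

**When both models are wrong.** Suppose instead that $\delta_B^2-\delta_A^2$ is at least a fixed positive fraction of $\delta^2$, again in regime (9). Equation (7) is two-sided, so the strong law of large numbers applies in both directions. The joint mirror odds of $A$ against $B$ diverge, and those of $B$ against $A$ tend to zero.

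**The preference for `TEOBResumS`.** Ref. [1] reports odds of 1.37–1.59 for GW170817, 1.20–1.41 for GW190425 and 0.99–1.03 for the sub-threshold candidate. With $\eta=0$, Eq. (1) gives odds near $\kappa^2$ when the tides are well constrained, and unity when they are unconstrained. A rescaling with $\kappa$ between 1.17 and 1.26 could thus produce this pattern.

Such a rescaling would also give larger inferred deformabilities, no gain in maximum likelihood, and a preference that appears only at frequencies where tides are measured. Ref. [1] observes all three. This does not prove that prior volume caused the preference. It does show that consistency between events is not sufficient evidence of a better tidal model.

## 4. Conclusion

The mirror odds rank approximants with (i) an exact bound on false rejections, (ii) no model of the population or of the noise distribution, and (iii) the optimal rate of evidence when many loud events must be combined. They require $J$ matched-filter maximisations per event, shared by all approximants, followed by optimisations in the space of phase coefficients.

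The results have limits:

- Theorem 1 assumes independent, rotation-invariant bins, as the standard likelihood does. It does not cover glitches, correlations from windowing or phase calibration errors.
- The basis must contain the phases of $B$. Any truncation error counts as an error of that model.
- Optimality is asymptotic, and we have not evaluated the constants in (7). An event whose comb fits disagree contributes a factor of $1/2$, so quiet events should be removed by the permitted selection cut.
- The method compares phase families. It cannot detect an error that only relabels the parameters.

We have not reanalysed any data, and performance at current SNRs remains to be measured.

## 5. Method

### Proof of Theorem 1

Let $x_0\in\mathcal B$ be the true point and $\psi_j$ the true phase. On a single comb $H_k$, apply the reflection

$$
d_j\mapsto e^{2i\psi_j}\,\overline{d_j}. \tag{10}
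$$

This fixes the signal and reflects each $n_j$ in a line through the origin. A rotation-invariant distribution in the plane is invariant under such reflections. By independence, the $2^J$ combinations of comb reflections all preserve the distribution of the data.

Substituting (10) into the inner sum of $M_k(x)$ gives $e^{2ic_I}$ times the complex conjugate of the same sum evaluated at $2x_0-x$. The reflection therefore sends $M_k(x)$ to $M_k(2x_0-x)$.

Consider the window $\Theta'=\Theta\cup(2x_0-\Theta)$. It is symmetric about $x_0$, and it lies in $3\Theta$ because $\Theta$ is convex and symmetric. Use primes for quantities obtained by maximising over $\Theta'$. Reflecting comb $k$ preserves the peak heights $\mu'$ and the uniqueness of the maximisers, and it sends $\hat x_k'$ to $2x_0-\hat x_k'$.

Define $Q'=F'(\hat x_1',\dots,\hat x_J')/\bar F'(x_0)$. Set $Q'=0$ if the numerator or $\hat\rho'$ vanishes, or if a maximiser is not unique. The average of $Q'$ over the $2^J$ reflections is at most one. If $s(\mu)\in\{0,1\}$ is the selection rule, it follows that

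$$
\mathbb E[s(\mu')Q']\le\mathbb E\,s(\mu')\le\mathbb E\,s(\mu).
$$

The second inequality uses $\mu_k'\le\mu_k$.

Whenever $Q>0$, each $\hat x_k$ is the unique maximiser over $3\Theta$ and lies in $\Theta\subset\Theta'$. Then $\hat x_k'=\hat x_k$ and $\mu'=\mu$, and $Q\le Q'$ because $x_0\in\mathcal B$. Hence $s(\mu)Q\le s(\mu')Q'$ always. This gives $\mathbb E[Q\mid\text{kept}]\le1$, and the same bound for $\mathcal E$.

The running product is therefore a non-negative supermartingale starting at one. Ville's inequality [13] states that such a process ever reaches $1/\alpha$ with probability at most $\alpha$. ∎

### The jackknife under reflection

From here on, implied constants depend only on $L,J,m,q$.

**Lemma 1.** *Assume (W). Let $r=\max_k|x_k-b|$ and $x_k^\sigma=b+\sigma_k(x_k-b)$, and suppose that the ball of radius $r$ about $b$ lies in $U$. Then*

$$
2^{-J}\sum_\sigma\mathcal J\Psi(x^\sigma)=\Psi(b)+O(K\epsilon r^{J+1}), \tag{11}
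$$

$$
\mathcal J\Psi(x^\sigma)=\Psi(b)+\frac1J\sum_k\sigma_k\nabla\Psi(b)\cdot(x_k-b)+O(\epsilon r^2). \tag{12}
$$

*Proof.* Let $T$ be a polynomial of degree at most $J$. Then $\tilde T(t,x)=t^JT(x/t)$ is a homogeneous polynomial of degree $J$, and

$$
|S|^JT(\bar x_S)=\tilde T\Big(\sum_{k\in S}(1,x_k)\Big).
$$

By the polarisation identity, $\mathcal JT$ is the symmetric multilinear form of $\tilde T$ evaluated at $(1,x_1),\dots,(1,x_J)$. It is thus affine in each $x_k$ and equals $T(b)$ at $(b,\dots,b)$. Averaging over one sign at a time gives $T(b)$.

Apply this to the degree-$J$ Taylor polynomial of $\Psi$ at $b$, and bound the remainder in each term of (4). This proves (11). For affine $T$ we have $\mathcal JT=J^{-1}\sum_kT(x_k)$, so the first-order Taylor expansion gives (12). ∎

### The comb fits

Let $y\in\mathbb R^{m+q}$ be the offset of the phase parameters from their true values, in the coordinates of (F). Maximising $M_k$ is equivalent to maximising $\rho\chi_k(y)+N_k(y)$, where

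$$
\chi_k(y)=\sum_{j\in H_k}p_j\cos(y\cdot\Phi_j),\qquad N_k(y)=\sum_{j\in H_k}\sqrt{p_j}\,\mathrm{Re}\big(n_je^{-i\psi_j-iy\cdot\Phi_j}\big).
$$

Define

$$
\Gamma=1+\sum_k\ \max_{0\le l\le2}\ \sup_{|y|\le4L+\pi}\|\nabla^lN_k(y)\|.
$$

Every derivative of $N_k$ of order $l$ has variance at most $L^{2l}$. Sobolev embedding on the ball therefore gives $\mathbb E\Gamma\le C$. Also, $\Gamma$ is a $JL^2$-Lipschitz function of the noise. Gaussian concentration then gives

$$
\mathbb P(\Gamma>t)\le Ce^{-ct^2}. \tag{13}
$$

In particular, each moment of $\Gamma$ is bounded. The reflection (10) sends $N_k(y)$ to $N_k(-y)$ and so preserves $\Gamma$.

**Lemma 2.** *There is $c_1>0$ such that, when $\Gamma\le c_1\rho$, each maximiser $\hat y_k$ is unique, $\hat x_k\in\Theta$, and*

$$
|\hat y_k|\le L\Gamma/\rho,\qquad \rho\hat y_k=G_k^{-1}\nabla N_k(0)+O(\Gamma^2/\rho),\qquad |\hat\rho-\rho|\le\Gamma.
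$$

*On this event, reflecting comb $k$ reverses $\hat y_k$ and preserves $\hat\rho$.*

*Proof.* By (F), any maximiser satisfies

$$
\rho|\hat y_k|^2/L\le\rho[\chi_k(0)-\chi_k(\hat y_k)]\le N_k(\hat y_k)-N_k(0)\le\Gamma|\hat y_k|.
$$

This is the first bound. For small $c_1$, it places every maximiser inside the ball $|y|<1/L$.

On that ball $\cos(y\cdot\Phi_j)\ge1/2$. Since the eigenvalues of $G_k$ are at least $1/(2J)$, those of the Hessian of the objective are at most $\Gamma-\rho/(4J)<0$. The maximiser is therefore unique. The reflection property follows because the ball is symmetric.

The vanishing of the gradient reads

$$
0=-\rho G_k\hat y_k+\nabla N_k(0)+O(\rho|\hat y_k|^3+\Gamma|\hat y_k|),
$$

which gives the expansion. Finally, $|\mu_k-\rho\chi_k(0)|\le\sup|N_k|$ and $\sum_k\chi_k(0)=1$. ∎

### Proof of Theorem 2

We may assume that $R$, and hence $\rho$, exceeds a large constant. Otherwise the last term of (7) covers the bounded left side.

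Let $\mathcal G=\{\Gamma\le c_2R\}$ with $c_2$ small. By (13), $\mathbb P(\mathcal G^c)\le Ce^{-cR^2}$. On $\mathcal G$, Lemma 2 applies, $\rho/2\le\hat\rho\le2\rho$, and the fits pass the cut in $F$. Put

$$
X=\hat\rho^2\mathcal J\Psi(\hat x_1,\dots,\hat x_J),\qquad \beta=K\delta R^{J+1}\rho^{-J}.
$$

*The denominator.* Work on $\mathcal G$ and fix any $b\in\mathcal B$. If only the two constant sign patterns pass the cut, then $\bar F(b)\le4/2^J\le1$.

Otherwise, some mixed pattern passes, so $|\hat x_k+\hat x_l-2b|\le R/\hat\rho$ for some $k,l$. Every fit is then within $3R/\rho$ of $b$. Lemma 1 applies, and $\Psi(b)=0$. Taylor expansions at $b$ and at $x_0$ give

$$
\nabla\Psi(b)\cdot(\hat x_k-b)=\Psi(\hat x_k)+O(\epsilon R^2/\rho^2)=O(\epsilon\Gamma/\rho),
$$

where we used $R^2\le\rho$ and $\epsilon\le1/\rho$.

Let $X^\sigma$ denote $X$ evaluated on the mirror images through $b$. By (12), $|X^\sigma|\le C\delta\Gamma$. By (11), the average of $X^\sigma$ is $O(\beta)$. Dropping the indicator can only increase $F$, and $|\tanh z-z|\le|z|^3/3$. In both cases, therefore,

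$$
\bar F(b)\le1+C(\beta+\delta^3\Gamma^3). \tag{14}
$$

*The logarithm.* Let $D\ge1$ be the denominator of $Q$ in (5). On $\mathcal G$,

$$
D^{-1}\big(1+\tfrac12\tanh2X\big)\le\mathcal E\le1+\tfrac12\tanh2X.
$$

For all real $X$, we have $\ln(1+\frac12\tanh2X)=X-X^2/2+O(|X|^3)$. Equation (12) with $b=x_0$ gives $|X|\le C\delta\Gamma$. Together with (14), this yields

$$
\ln\mathcal E=X-\tfrac12X^2+O(\beta+\delta^3\Gamma^3)\quad\text{on }\mathcal G. \tag{15}
$$

*The mean.* The reflections through the true phase preserve the distribution of the data, the event $\mathcal G$ and, on that event, $\hat\rho$. We may therefore average $X$ over them inside the expectation. Equation (11) with $b=x_0$ and Lemma 2 give

$$
\mathbb E[X\mathbf 1_{\mathcal G}]=\rho^2\Psi(x_0)+O\big(\delta^2/\rho+\beta+e^{-cR^2}\big). \tag{16}
$$

*The second moment.* Let $v=(\rho\nabla\Psi(x_0),0)\in\mathbb R^{m+q}$ and

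$$
Z=\frac1J\sum_kv\cdot G_k^{-1}\nabla N_k(0).
$$

The vectors $\nabla N_k(0)$ are independent centred Gaussians with covariances $G_k$. Hence

$$
\mathbb EZ^2=J^{-2}\sum_kv\cdot G_k^{-1}v=|v|^2[1+O(\zeta)].
$$

We also have $|Z|\le C\delta\Gamma$. By (12) and Lemma 2, $X=Z+O(\delta^2+\delta\Gamma^2/\rho)$ on $\mathcal G$. Thus

$$
\mathbb E[X^2\mathbf 1_{\mathcal G}]=\rho^2|\nabla\Psi(x_0)|^2+O\big(\delta^2(\delta+\zeta+1/\rho)+e^{-cR^2}\big). \tag{17}
$$

Outside $\mathcal G$ we have $|\ln\mathcal E|\le\ln2$. Combining this with (15)–(17) proves (7). ∎

## 6. Supplementary Material

### The nearest-point witness

Suppose that $\mathcal A$ and $\mathcal B$ are manifolds near $x_0$, both within distance $\epsilon$ of it, and that their nearest-point maps are $C^{J+1}$ on $U$. Assume that the derivatives of $\Pi_B$ through order $J+1$ are bounded. Assume also that $w=\Pi_A-\Pi_B$ and its derivatives through that order are $O(\epsilon)$. The product rule shows that (3) satisfies (W) for a large enough $L$.

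Let $r_\omega=x_0-\Pi_\omega x_0$, so that $w(x_0)=r_B-r_A$. Each $r_\omega$ is normal to its manifold, so $(D\Pi_\omega)^{\mathsf T}r_\omega=0$ at $x_0$. It follows that

$$
(D\Pi_B)^{\mathsf T}w=(Dw)^{\mathsf T}r_A=O(\epsilon^2),
$$

and hence

$$
\nabla\Psi(x_0)=w-(D\Pi_B)^{\mathsf T}w+(Dw)^{\mathsf T}r_B=w+O(\epsilon^2).
$$

Since $w\cdot r_B-\frac12|w|^2=\frac12(|r_B|^2-|r_A|^2)$, we obtain (8).

If both phase families are affine, $\Psi$ is quadratic and $K=0$. Taking $R=\sqrt\rho$ then lowers the left end of (9) to $e^{-c\rho/2}$.

### Proof of Proposition 1

First replace $h_A(\theta,\Lambda)$ by $h_B(\theta,\Lambda/\kappa)$. Substituting $\Lambda'=\Lambda/\kappa$ in its evidence gives a Jacobian $\kappa^2$ and restricts the integral to $[0,\Lambda_{\max}/\kappa]^2$. The odds are then exactly $\kappa^2P(d)$.

Restoring $h_A$ changes the log-likelihood $-\frac12\|d-h\|^2$ by at most $\eta(\|d\|+H+\eta/2)$ at every parameter value. This proves (1).

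Since $\mathbb E\|d\|<\infty$, the hypothesis gives $\mathbb E\ln\mathcal O_{A/B}>0$ for small $\eta$. The strong law of large numbers completes the proof. ∎

### Proof of Proposition 2

*(i)* Let $b=\Pi_Bx_0$. Let $\mathbb P_{x_0}$ and $\mathbb P_b$ be the data distributions with the same amplitudes and constant phases. For a statistic $E\ge0$ with $\mathbb E_bE\le1$, Jensen's inequality gives

$$
\mathbb E_{x_0}\ln E\le\mathrm{KL}(\mathbb P_{x_0}\|\mathbb P_b)=\frac{\rho^2}2\sum_jp_j\big|e^{i(x_0-b)\cdot\phi_j}-1\big|^2\le\frac{\delta_B^2}2.
$$

*(ii)* We use moment matching, a standard tool for lower bounds [17]. Set

$$
n=\lceil(\ln\rho)^2\rceil,\qquad \ell=\frac2{e^2\rho\sqrt n},\qquad s=(\ell/\pi)^{J+1},\qquad \epsilon=2s.
$$

Write $(t,u)$ for the first two coordinates of $x$. Let $\mathcal B$ be the curve $u=s\cos(\pi t/\ell)$ near the origin, with all other coordinates zero. Let $\mathcal A$ be the same curve raised by $\epsilon$.

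The witness $\Psi=\epsilon[u-s\cos(\pi t/\ell)]$ satisfies (W) at the minima of $\mathcal A$. At those points $\Psi=\epsilon^2$ and $|\nabla\Psi|=\epsilon$, so $\Delta=\delta^2/2$. The value $\delta=2\rho s$ has the stated order.

The points $(k\ell,s)$, for $0\le k\le n$, are maxima of $\mathcal B$ when $k$ is even and minima of $\mathcal A$ when $k$ is odd. Give point $k$ the weight $2^{1-n}\binom nk$. This defines one population on each curve.

Let $f_t$ be the data density for the source $(t,s)$. The difference between the two mixture densities is $2^{1-n}$ times an $n$th finite difference of $f_t$. Their total variation distance is therefore at most

$$
(\ell/2)^n\sup_t\|\partial_t^nf_t\|_1.
$$

Write the signal in its real sine and cosine components, and continue $t$ to complex values. For $|\mathrm{Im}\,t|\le\sqrt n/\rho\le1/L$, Gaussian integration gives

$$
\|f_t\|_1=\exp\Big[\frac{\rho^2}2\sum_jp_j\sinh^2(\phi_{j1}\,\mathrm{Im}\,t)\Big]\le e^n.
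$$

Cauchy's estimate then yields

$$
\|\partial_t^nf_t\|_1\le n!\,(\rho/\sqrt n)^ne^n\le(e\rho\sqrt n)^n.
$$

The total variation distance is thus at most $e^{-n}$ for one event and $Ne^{-n}$ for $N$ events. The two error probabilities of any test sum to at least $1-Ne^{-n}$. Reducing this sum to $1/2$ requires $N\ge e^n/2\ge\frac12\rho^{\ln\rho}$. ∎
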